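\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Convergence of quadratically convex flows]{A Direct Proof of Convergence for Quadratically Convex High Codimension Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Vogiatzi proved that mean curvature flow in arbitrary codimension preserves quadratic convexity, and that this condition leads to a round point for closed submanifolds and to a round hemisphere for submanifolds with spherical free boundary. We give a simpler proof of both theorems.

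Preservation follows from one calculation, valid for every $n\ge4$. Convergence follows by interpolation from one integral estimate for the trace free second fundamental form. The argument treats closed and free boundary flows together. It needs no planarity estimate, no maximum principle for derivatives of curvature and no classification of ancient solutions.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A family of immersions $F\colon M^n\times[0,T)\to\mathbb R^{n+m}$ moves by mean curvature flow (MCF) if
\begin{align*}
\partial_tF=H,
\end{align*}
where $H$ is the trace of the second fundamental form $A$. If $M$ is closed, or if its boundary slides orthogonally along a fixed hypersurface, then area is lost at the rate $\int|H|^2$. A basic problem is to find curvature conditions under which the submanifold becomes round as it disappears.

For closed hypersurfaces, Huisken \cite{Huisken} proved that uniform convexity is such a condition. In higher codimension, Andrews--Baker \cite{AB} proved that the quadratic pinching $|A|^2<\frac4{3n}|H|^2$ is preserved, and that for $n\ge4$ the inequality $|A|^2\le\frac1{n-1}|H|^2$ with $H\ne0$ leads to a round point. Chow \cite{Chow} has found a tensorial condition with the same effect for $n\ge10$.

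For convex hypersurfaces with free boundary on a sphere, the singularity is a hemisphere. This is due to Stahl \cite{Stahl}, and Edelen \cite{Edelen} gave a second proof based on integral estimates. Nguyen--Vogiatzi \cite{NV} recently obtained a free boundary theorem in arbitrary codimension, together with a new theorem for closed flows. Our purpose is to give a simpler proof of these two results.

We recall their curvature condition. Where $H\neq0$, put $\nu=H/|H|$, $h=\ip A\nu$ and $A^-=A-h\nu$, and let $\lambda_1$ be the least eigenvalue of $h$. With $\kappa=14/5$, set
\begin{align}\label{eq_F}
F_\e=|H|\lambda_1-\frac{n-1}2\bigl(\lambda_1^2+|A^-|^2\bigr)+\kappa\left[\left(\frac1{n-1}-\e\right)|H|^2-|A|^2\right].
\end{align}
Quadratic convexity is the inequality $F_\e>0$, which is understood to include $H\ne0$. In the statements below, $M^n$ is compact and connected, $n\ge4$, the codimension is arbitrary, and $F$ is a maximal smooth MCF.

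\begin{theorem}[Closed flows]\label{thm_closed}
Let $\partial M=\varnothing$ and $\e>0$. Suppose that $F_\e>0$ at $t=0$. If $n\le7$, suppose also that $|A|^2<\frac4{3n}|H|^2$ at $t=0$. Then $F_\e>0$ on $[0,T)$, the time $T$ is finite, and $F(\cdot,t)$ converges uniformly to a point $q$. The immersions
\begin{align}\label{eq_rescaled}
\widetilde F(\cdot,t)=\frac{F(\cdot,t)-q}{\sqrt{2n(T-t)}}
\end{align}
converge in $C^\infty$ to a diffeomorphism onto the unit sphere of an $(n+1)$-dimensional linear subspace $V$.
\end{theorem}

\begin{theorem}[Free boundary flows]\label{thm_fb}
Let $F$ take values in $\overline B_R^{n+m}$ and have nonempty orthogonal free boundary on $\mathbb S_R^{n+m-1}$. Let
\begin{align*}
0<\e<\e_n:=\frac1{n(n-1)}+\frac1{224n}.
\end{align*}
Suppose that $F_\e>0$ at $t=0$. If $n\le7$, suppose also that $|A|^2<\frac4{3n}|H|^2$ at $t=0$. Then $F_\e>0$ on $[0,T)$, the time $T$ is finite, and $F(\cdot,t)$ converges uniformly to a point $q\in\mathbb S_R^{n+m-1}$. The immersions \eqref{eq_rescaled} converge in $C^\infty$, up to the boundary, to a diffeomorphism onto
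\begin{align*}
\{z\in V:\ |z|=1,\ \ip zq\le0\},
\end{align*}
where $V$ is an $(n+1)$-dimensional linear subspace containing $q$.
\end{theorem}

\begin{remark}
These statements contain the two main theorems of \cite{NV}. There $\e$ is taken sufficiently small, and the closed theorem is stated for $n\ge5$ with the smaller constant $\frac{3(n+1)}{2n(n+2)}$ in place of $\frac4{3n}$ when $n=5,6$. No reparametrisation is needed in \eqref{eq_rescaled}.
\end{remark}

In \cite{NV}, preservation is checked separately for $n\ge10$, for $5\le n\le9$ and for $n=4$. Convergence is then obtained by blowing up. This uses the planarity estimate of Naff \cite{Naff} and Lynch \cite{Lynch}, two pointwise derivative estimates with correction tensors at the boundary, Hamilton's compactness theorem for pinched hypersurfaces, and rigidity theorems for ancient solutions. A further argument shows that the limiting plane is unique.

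We simplify both parts. For preservation, we complete the square in $\lambda_1$. The terms of $F_\e$ that involve the principal normal then combine into a squared distance, whose evolution can be estimated in all dimensions at once. For convergence, we prove the following criterion, in which $F_\e$ plays no role.

\begin{theorem}[Convergence criterion]\label{thm_criterion}
Let $F$ be closed or have spherical free boundary. Suppose that $|A|^2<\frac4{3n}|H|^2$ at $t=0$, and that $h\ge\eta|H|g$ on $[0,T)$ for some $\eta>0$. Then $T<\infty$, and $F$ and $\widetilde F$ converge as in Theorem \ref{thm_closed} or Theorem \ref{thm_fb}, respectively.
\end{theorem}

The point is that under strict quadratic pinching, the evolution of $|A|^2/|H|^2$ contains a negative multiple of $|A^-|^2$. This term absorbs all the errors that the codimension causes in Simons' identity, so there is no need to reduce the codimension first. The resulting integral bound is stronger than its scale invariant version by one power of $|H|$. Interpolation turns this gain into a rate of decay, and the rate makes $\widetilde F$ converge. In particular the plane $V$ is unique.

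Much of the method comes from earlier work. The integral estimate is an adaptation of Huisken's $L^p$ estimate \cite[Section 5]{Huisken}, whose high codimension versions appear in \cite{AB,LN}. We treat its boundary term with the trace inequality, as Edelen does \cite[Sections 2--3]{Edelen}. Huisken--Sinestrari \cite[Section 3]{HS} used an $L^p$ estimate with a gain in scaling, and no Stampacchia iteration, to classify pinched ancient solutions. The use of interpolation and Myers' theorem goes back to Hamilton \cite{Hamilton}. Lemma \ref{lem_algebra}(i) and (iii), Sections \ref{sec_quadratic} and \ref{sec_boundary}, and the appendix are versions of arguments in \cite{NV}. The identity \eqref{eq_LU} rearranges the evolution equation computed there. We prove everything that we take from \cite{NV}.

In Section \ref{sec_notation} we collect the evolution equations and the algebraic consequences of $F_\e\ge0$. Section \ref{sec_interior} contains the interior inequality for $F_\e$. In Section \ref{sec_quadratic} we derive the boundary identities and show that quadratic pinching persists and that $T<\infty$. In Section \ref{sec_boundary} we complete the proof of preservation.

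In Section \ref{sec_integral} we prove the integral estimate, and in Section \ref{sec_convergence} we deduce the three theorems. Appendix \ref{app} records the standard parabolic regularity and continuation statements that we use.

\section*{Declarations}
\subsection*{AI disclosure} This paper was written by an AI language model. It has not been refereed.

\section{Notation and Algebraic Pinching Estimates}\label{sec_notation}

We write $M_t$ for $M$ with the induced metric $g=g(t)$. In the free boundary case, the interior of $M$ is mapped into the open ball and $F=R\mu$ on $\partial M$, where $\mu$ is the outward unit conormal. Statements about $\partial M$ are to be ignored in the closed case.

We use orthonormal frames $e_i$ and $\nu_\alpha$, with $\nu_1=\nu$, and sum over repeated tangent indices. The matrices $A_\alpha=\ip A{\nu_\alpha}$ satisfy $A_1=h$ and $\tr A_\alpha=0$ for $\alpha>1$. A ring denotes the trace free part in the last two indices. By Codazzi, $\nabla A$ is totally symmetric.

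Let $\cL=\nabla_{\partial_t}-\Delta$, where the time connection preserves the metrics on the tangent and normal bundles. We take from \cite[Section 2]{AB} the equations $\partial_tg=-2\ip HA$,
\begin{align}\label{eq_evolution}
\cL A_\alpha=\sum_\beta\bigl(\ip{A_\alpha}{A_\beta}A_\beta+[A_\beta,[A_\beta,A_\alpha]]\bigr),\qquad \cL H=\ip H{A_{ij}}A_{ij},
\end{align}
and Simons' identity
\begin{align}\label{eq_simons}
\begin{split}
\tfrac12\Delta|A|^2&=\ip{A_{ij}}{\nabla_i\nabla_jH}+|\nabla A|^2+Z,\\
Z&=|H|\sum_\alpha\tr(hA_\alpha^2)-\sum_{\alpha,\beta}\bigl(\ip{A_\alpha}{A_\beta}^2+|[A_\alpha,A_\beta]|^2\bigr).
\end{split}
\end{align}
Here $\cL A_\alpha$ is the $\nu_\alpha$ component of $\cL A$.

Put $x=|\mathring h|$ and $y=|A^-|$, and define
\begin{gather*}
\Sigma_1=\sum_{\alpha>1}\ip h{A_\alpha}^2,\qquad \Sigma_2=\sum_{\alpha>1}|[h,A_\alpha]|^2,\\
\Sigma_3=\sum_{\alpha,\beta>1}\bigl(\ip{A_\alpha}{A_\beta}^2+|[A_\alpha,A_\beta]|^2\bigr).
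\end{gather*}
Symmetric matrices satisfy $\ip BC^2+|[B,C]|^2\le2|B|^2|C|^2$, as one sees by diagonalising $B$. Since $h$ may be replaced by $\mathring h$ in $\Sigma_1$ and $\Sigma_2$,
\begin{align}\label{eq_sigma}
\Sigma_1+\Sigma_2\le2x^2y^2,\qquad\Sigma_3\le2y^4.
\end{align}
From \eqref{eq_evolution}, \eqref{eq_sigma} and $|h|^2=x^2+|H|^2/n$ we obtain
\begin{align}
\tfrac12\cL|H|^2&=|h|^2|H|^2-|\nabla H|^2,\label{eq_LH}\\
\tfrac12\cL|A|^2&=|h|^4+2\Sigma_1+2\Sigma_2+\Sigma_3-|\nabla A|^2\label{eq_LAexact}\\
&\le|h|^2|A|^2-|\nabla A|^2-\Bigl(\frac4n|H|^2-3|A|^2\Bigr)|A^-|^2.\label{eq_LA}
\end{align}
We shall also use the fact that a trace free symmetric matrix satisfies
\begin{align}\label{eq_op}
\|B\|_{\rm op}\le\sqrt{\tfrac{n-1}n}\,|B|.
\end{align}

\subsection{Algebraic consequences of the pinching}

Set
\begin{align*}
a=\frac{n-1}2,\qquad\gamma^2=\frac{2(n-1)}{n(n+2)},\qquad\xi=\frac{|H|}{n-1}-\lambda_1>0.
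\end{align*}
Completing the square in \eqref{eq_F} gives
\begin{align}\label{eq_square}
F_\e=\beta_\e|H|^2-\kappa|A|^2-aU,\qquad U=|A^-|^2+\xi^2,\qquad\beta_\e=\frac{\kappa+1/2}{n-1}-\kappa\e.
\end{align}
Diagonalise $h$, with $h_{11}=\lambda_1$. Let
\begin{align*}
\hat h=h+\xi\,e_1\otimes e_1
\end{align*}
be the tensor obtained by replacing $\lambda_1$ with $|H|/(n-1)$, so that $U=|A-\hat h\nu|^2$. We denote the trace free part of $\hat h$ by $b$.

\begin{lemma}[Bounds implied by quadratic convexity]\label{lem_algebra}
Suppose that $|H|=1$ and $F_\e\ge0$, where $\e\ge0$.
\begin{enumerate}[(i)]
\item We have $\lambda_1\ge\frac{a\kappa}{a+\kappa}\e$. In particular $\xi\le\frac1{n-1}$.
\item If $|A|^2\le\frac4{3n}$, then $|b|^2\le\frac2{5n}$ and $|b|^2+ay^2\le\frac35\gamma^2$.
\item If $n\ge8$, then $|A|^2<\frac4{3n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s=\lambda_1\le1/n$ and $\omega^2=\sum_{i\ge2}\bigl(\lambda_i-\frac{1-s}{n-1}\bigr)^2$. Then
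\begin{align}\label{eq_b}
x^2=\omega^2+\frac{(1-ns)^2}{n(n-1)},\qquad|b|^2=\omega^2+\frac{s^2}{n(n-1)}.
\end{align}
Substituting $|A|^2=y^2+s^2+\frac{(1-s)^2}{n-1}+\omega^2$ in \eqref{eq_F} gives
\begin{align*}
F_\e=\frac{a+\kappa}a\,(s-as^2-ay^2)-\kappa\Bigl(\omega^2+\frac{s^2}{n-1}+\e\Bigr).
\end{align*}
Hence
\begin{align}\label{eq_constraint}
\frac{a\kappa}{a+\kappa}\bigl(|b|^2+\e\bigr)+ay^2\le s-as^2\le\frac1{2(n-1)},
\end{align}
which proves (i).

In (ii) the hypothesis reads $x^2+y^2\le\frac1{3n}$. By \eqref{eq_b},
\begin{align*}
|b|^2+y^2\le\frac1{3n}+\frac1{n^3(n-1)}\le\frac2{5n}.
\end{align*}
This gives the first bound. Multiplied by $a$, it also gives the second when $n=4$. For $n\ge5$ the second bound follows from \eqref{eq_constraint}, because $\frac{a\kappa}{a+\kappa}\ge1$ and $\frac1{2(n-1)}\le\frac35\gamma^2$.

For (iii), suppose that $|A|^2\ge\frac4{3n}$. Then \eqref{eq_square} gives $aU\le\frac{112-13n}{30n(n-1)}$, which is impossible for $n\ge9$. For $n=8$ it says that $y^2+\xi^2\le\frac1{735}$, so $x^2\ge\frac1{24}-\frac1{735}>\frac1{25}$. Since $h-sg\ge0$, we have $x\le|h-sg|\le\tr(h-sg)=1-8s$. Thus $s<\frac1{10}$ and $\xi>\frac3{70}$, contradicting $\xi^2\le\frac1{735}$.
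\end{proof}

The next lemma is the only gradient inequality we need. It contains Huisken's Kato inequality \cite{Huisken} and the sharp inequality of Lynch \cite{Lynch}.

\begin{lemma}[Divergence inequality]\label{lem_div}
Let $Y_{kij}$ be a scalar or vector valued tensor which is symmetric and trace free in $i,j$, and put $(\dv Y)_j=Y_{iij}$. Then $|Y|\ge\gamma\frac n{n-1}|\dv Y|$.
\end{lemma}

\begin{proof}
Let $u=\dv Y$ and $Y'_{kij}=\frac12(\delta_{ki}u_j+\delta_{kj}u_i)-\frac1n\delta_{ij}u_k$. Then $\ip Y{Y'}=|u|^2$ and $|Y'|^2=\frac{(n+2)(n-1)}{2n}|u|^2$. Apply Cauchy--Schwarz.
\end{proof}

If $Y$ is totally symmetric with trace $u$, then $\dv\mathring Y=\frac{n-1}nu$, and so $|\mathring Y|\ge\gamma|u|$. In particular,
\begin{align}\label{eq_kato}
|\nabla\mathring A|\ge\gamma|\nabla H|,\qquad\frac4{3n}|\nabla H|^2\le\frac{4(n+2)}{9n}|\nabla A|^2\le\frac23|\nabla A|^2.
\end{align}

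\section{Curvature Preservation}\label{sec_interior}

\subsection{The interior inequality}

Fix a point of spacetime with $H\ne0$. Extend a unit eigenvector $e_1$ for $\lambda_1$ to a local unit field $e$ with $\nabla e=0$ and $\nabla_{\partial_t}e=0$ at the point. Define $\xi_e$, $U_e$ and $F_{\e,e}$ by writing $h(e,e)$ in place of $\lambda_1$. Near the point we have $0<\xi_e\le\xi$. Thus $F_{\e,e}$ is smooth and $F_{\e,e}\ge F_\e$, with equality at the point. Moreover $\cL(h(e,e))=(\cL h)_{11}$ there, because $h(\Delta e,e)=-\lambda_1|\nabla e|^2=0$.

\begin{lemma}[Interior inequality]\label{lem_interior}
Let $\e\ge0$. At a point where $H\ne0$, $F_\e\ge0$ and $|A|^2\le\frac4{3n}|H|^2$, we have
\begin{align*}
\cL F_{\e,e}\ge2|h|^2F_\e.
\end{align*}
\end{lemma}

The proof occupies the rest of this section. We rescale so that $|H|=1$ at the point, and put
\begin{gather*}
v_k=\nabla_k|H|,\qquad w_k=\nabla_k^\perp\nu,\qquad W_{kij}=\ip{w_k}{A^-_{ij}},\\
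S=\ip{\nabla A}\nu,\qquad P=\nabla A-S\nu.
\end{gather*}
The tensors $S$ and $P$ are totally symmetric with traces $v$ and $w$. The tensor $W$ is trace free in $i,j$ and satisfies $|W|\le y|w|$. Also $\nabla h=S+W$.

Since $\ip{\cL\nu}\nu=|w|^2$, the equation for $H=|H|\nu$ splits into
\begin{align}\label{eq_Lnu}
\cL|H|=|h|^2-|w|^2,\qquad\cL\nu=|w|^2\nu+2v_kw_k+h_{ij}A^-_{ij}.
\end{align}
The product rule for $h=\ip A\nu$ then gives, as in \cite[Section 2]{LN},
\begin{align*}
\cL h_{ij}&=(|h|^2+|w|^2)h_{ij}+\mathcal T_{ij}+2v_kW_{kij}-2\ip{P_{kij}}{w_k},\\
\mathcal T&=\sum_{\alpha>1}\bigl(2\ip h{A_\alpha}A_\alpha+[A_\alpha,[A_\alpha,h]]\bigr).
\end{align*}
From $U_e=|A|^2-|h|^2+\xi_e^2$ we get
\begin{align*}
\tfrac12\cL U_e=\tfrac12\cL|A|^2-\ip{\hat h}{\cL h}+\frac\xi{n-1}\cL|H|+|S+W|^2-|\nabla\xi_e|^2.
\end{align*}
Insert \eqref{eq_LAexact} and the preceding equations, and use
\begin{gather*}
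\ip h{\mathcal T}=2\Sigma_1+\Sigma_2,\\
\frac\xi{n-1}-\ip{\hat h}h=\xi^2-|h|^2,\qquad\frac\xi{n-1}+\ip{\hat h}h=|\hat h|^2.
\end{gather*}
With the notation $(w\otimes\hat h)_{kij}=w_k\hat h_{ij}$, the result is
\begin{align}\label{eq_LU}
\begin{split}
\tfrac12\cL U_e={}&|h|^2U+\mathcal R-|P-w\otimes\hat h|^2+|W|^2\\
&+2\ip{S-v\otimes\hat h}W-|\nabla\xi_e|^2,
\end{split}
\end{align}
where $\mathcal R=\Sigma_2+\Sigma_3-|h|^2y^2-\xi\mathcal T_{11}$. Combining \eqref{eq_square}, \eqref{eq_LH}, \eqref{eq_LA} and \eqref{eq_LU}, we obtain
\begin{align*}
\tfrac12\cL F_{\e,e}\ge|h|^2F_\e-a\mathcal R+\mathcal G,
\end{align*}
where
\begin{align*}
\mathcal G=\kappa|\nabla A|^2-\beta_0|\nabla H|^2+a\Bigl(|P-w\otimes\hat h|^2-|W|^2-2\ip{S-v\otimes\hat h}W\Bigr).
\end{align*}
It remains to show that $\mathcal R\le0\le\mathcal G$.

\subsection{Reaction terms}

We have
\begin{align*}
\mathcal T_{11}=\sum_{\alpha>1}\Bigl(2\ip{\mathring h}{A_\alpha}(A_\alpha)_{11}+2\sum_j(\lambda_1-\lambda_j)(A_\alpha)_{1j}^2\Bigr).
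\end{align*}
The first term involves only diagonal entries of $A_\alpha$, and the second only entries off the diagonal. Apply \eqref{eq_op} to the diagonal part of $A_\alpha$ in the first term and to $\mathring h$ in the second. This gives $|\mathcal T_{11}|\le2\sqrt{(n-1)/n}\,xy^2$. Since $0<\xi\le\frac1{n-1}$,
\begin{align*}
|\xi\mathcal T_{11}|\le\frac{2xy^2}{\sqrt{n(n-1)}}\le\Bigl(x^2+\frac1{n(n-1)}\Bigr)y^2.
\end{align*}
Using \eqref{eq_sigma}, $|h|^2=x^2+\frac1n$, $x^2+y^2\le\frac1{3n}$ and $n\ge4$, we conclude that
\begin{align*}
\mathcal R\le\Bigl(2x^2+2y^2+\frac1{n(n-1)}-\frac1n\Bigr)y^2\le0.
\end{align*}

\subsection{Gradient terms}

The number
\begin{align*}
\frac{\beta_0-\kappa/n}{\gamma^2}=\frac{(n+2\kappa)(n+2)}{4(n-1)^2}
\end{align*}
decreases with $n$ and equals $\frac85$ when $n=4$. Hence \eqref{eq_kato} and $|\mathring P|\ge\gamma|w|$ give
\begin{align*}
\kappa|\nabla A|^2-\beta_0|\nabla H|^2\ge\tfrac65|\nabla\mathring A|^2\ge\tfrac65|\mathring S|^2+\tfrac65\gamma^2|w|^2.
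\end{align*}
Put
\begin{align*}
\zeta=\frac{|b|}\gamma,\qquad\Omega=\frac{ay^2}{\gamma^2},\qquad\tau=\sqrt{\tfrac n{n-1}}\,|b|.
\end{align*}
Lemma \ref{lem_algebra}(ii) says that $a\tau^2\le\frac15$ and $\zeta^2+\Omega\le\frac35$.

The divergence of $\mathring P-w\otimes b$ is $\frac{n-1}nw_j-b_{ij}w_i$. By Lemma \ref{lem_div} and \eqref{eq_op},
\begin{align*}
|P-w\otimes\hat h|\ge|\mathring P-w\otimes b|\ge(1-\tau)\gamma|w|.
\end{align*}
Since $W$ is trace free and $|v|\le|\mathring S|/\gamma$,
\begin{align*}
|\ip{S-v\otimes\hat h}W|=|\ip{\mathring S-v\otimes b}W|\le(1+\zeta)|\mathring S|\,y|w|.
\end{align*}
Therefore
\begin{align*}
\mathcal G\ge\tfrac65|\mathring S|^2-2(1+\zeta)\sqrt{a\Omega}\,|\mathring S|\,\gamma|w|+\Bigl(\tfrac65-\Omega+a(1-\tau)^2\Bigr)\gamma^2|w|^2.
\end{align*}
The last two coefficients are controlled by
\begin{gather*}
\tfrac65-\Omega+a(1-\tau)^2\ge a\bigl(3\tau^2+(1-\tau)^2\bigr)\ge\tfrac34a,\\
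(1+\zeta)^2\Omega\le4\bigl(\tfrac13+\zeta^2\bigr)\Omega\le\bigl(\tfrac13+\zeta^2+\Omega\bigr)^2\le\bigl(\tfrac{14}{15}\bigr)^2<\tfrac65\cdot\tfrac34.
\end{gather*}
So the quadratic form in $|\mathring S|$ and $\gamma|w|$ is nonnegative. Thus $\mathcal G\ge0$, and Lemma \ref{lem_interior} is proved.\qed

\section{Quadratic Pinching}\label{sec_quadratic}

\begin{lemma}[Identities on the free boundary]\label{lem_identities}
Let $u,u'$ be tangent to $\partial M$. Then $R\nabla_u\mu=u$, $A(u,\mu)=0$, $R\nabla^\perp_\mu H=H$, and
\begin{align}\label{eq_muA}
R(\nabla_\mu A)(u,u')=\ip u{u'}A_{\mu\mu}-A(u,u'),\qquad R(\nabla_\mu A)_{\mu\mu}=2H-nA_{\mu\mu}.
\end{align}
Consequently $\frac R2\partial_\mu|H|^2=|H|^2$ and
\begin{align}
\tfrac R2\partial_\mu|A|^2&=3\ip H{A_{\mu\mu}}-n|A_{\mu\mu}|^2-|A|^2,\label{eq_munorm}\\
\tfrac R2\partial_\mu|\mathring A|^2&=\ip H{\mathring A_{\mu\mu}}-n|\mathring A_{\mu\mu}|^2-|\mathring A|^2.\label{eq_mutracefree}
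\end{align}
\end{lemma}

\begin{proof}
The tangent and normal parts of the derivative of $F=R\mu$ along $u$ give the first two identities. The normal part of its time derivative gives the third. Now differentiate $A(u',\mu)=0$ along $u$, using Codazzi and $\ip{\nabla_uu'}\mu=-\ip u{u'}/R$. This gives the first formula in \eqref{eq_muA}. The second follows because the full trace of $R\nabla_\mu A$ is $H$. Contracting \eqref{eq_muA} with $A$ gives \eqref{eq_munorm}, and subtracting $|H|^2/n$ gives \eqref{eq_mutracefree}.
\end{proof}

\begin{proposition}[Quadratic pinching and finite existence time]\label{prop_pinching}
If $|A|^2<\frac4{3n}|H|^2$ at $t=0$, then $T<\infty$. Moreover $\inf_{M\times[0,T)}|H|>0$, and $|A|^2\le c|H|^2$ on $[0,T)$ for some $c<\frac4{3n}$.
\end{proposition}

\begin{proof}
Choose $c\in(\frac5{4n},\frac4{3n})$ so that $Q=c|H|^2-|A|^2$ is positive at $t=0$. As long as $Q>0$, equations \eqref{eq_LH}, \eqref{eq_LA} and \eqref{eq_kato} give
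\begin{align*}
\cL Q\ge2|h|^2Q\ge Q^2.
\end{align*}
On the boundary, \eqref{eq_munorm} gives
\begin{align*}
\tfrac R2\partial_\mu Q=c|H|^2+|A|^2+n|A_{\mu\mu}|^2-3\ip H{A_{\mu\mu}}\ge\Bigl(c+\frac1n-\frac9{4n}\Bigr)|H|^2>0.
\end{align*}
So $Q$ has no spatial minimum on $\partial M$. If $Q_0$ is its initial minimum, the maximum principle yields $Q\ge Q_0/(1-Q_0t)$. Hence $T\le1/Q_0$ and $c|H|^2\ge|A|^2+Q_0$.
\end{proof}

\section{Boundary Proof}\label{sec_boundary}

\subsection{The conormal derivative}

By Lemma \ref{lem_identities}, $\mu$ is an eigenvector of $h$ at each boundary point. We may therefore choose $e_1$ either tangent to $\partial M$ or equal to $\mu$. We extend it to $e$ as before.

\begin{lemma}[Conormal inequality]\label{lem_boundary}
Let $\e\ge0$. At a boundary point where $H\ne0$ and $F_\e\ge0$, we have
\begin{align*}
\tfrac R2\partial_\mu F_{\e,e}+F_\e\ge2\kappa(\e_n-\e)|H|^2.
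\end{align*}
\end{lemma}

\begin{proof}
Normalise $|H|=1$ at the point. Since $\nabla_\mu^\perp\nu=0$, the identities \eqref{eq_muA} and \eqref{eq_munorm} also hold with $(h,|H|)$ in place of $(A,H)$. Subtracting the two versions of \eqref{eq_munorm} gives $\frac R2\partial_\mu|A^-|^2\le-|A^-|^2$.

If $e_1$ is tangent to $\partial M$, then $R\partial_\mu(h(e,e))=h_{\mu\mu}-\lambda_1$. If $e_1=\mu$, then $R\partial_\mu(h(e,e))=2-n\lambda_1>0=h_{\mu\mu}-\lambda_1$. In both cases
\begin{align*}
R\,\partial_\mu\xi_e\le\frac2{n-1}-h_{\mu\mu}-\xi.
\end{align*}
Let $\vartheta=a\xi$, which lies in $(0,\frac12]$ by Lemma \ref{lem_algebra}(i). Differentiating \eqref{eq_square} and minimising over $h_{\mu\mu}$, we find
\begin{align*}
\tfrac R2\partial_\mu F_{\e,e}+F_\e&\ge2\beta_\e-\frac{2\vartheta}{n-1}+\kappa nh_{\mu\mu}^2-(3\kappa-\vartheta)h_{\mu\mu}\\
&\ge\frac{2\kappa+1-2\vartheta}{n-1}-\frac{(3\kappa-\vartheta)^2}{4\kappa n}-2\kappa\e\\
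&\ge2\kappa\Bigl(\frac1{n(n-1)}-\e\Bigr)+\frac1n\Bigl(1-\frac\kappa4-\frac\vartheta2-\frac{\vartheta^2}{4\kappa}\Bigr).
\end{align*}
The last bracket is smallest at $\vartheta=\frac12$, where it equals $\frac{31}{1120}>\frac{2\kappa}{224}$.
\end{proof}

\subsection{Preservation of quadratic convexity}

\begin{theorem}[Preservation]\label{thm_preservation}
Under the hypotheses of Theorem \ref{thm_closed} or Theorem \ref{thm_fb}, the inequalities
\begin{align*}
F_\e>0,\qquad|A|^2<\frac4{3n}|H|^2,\qquad h\ge\frac{a\kappa\e}{a+\kappa}|H|g
\end{align*}
hold on $M\times[0,T)$.
\end{theorem}

\begin{proof}
The second inequality holds at $t=0$, by assumption or by Lemma \ref{lem_algebra}(iii). By Proposition \ref{prop_pinching} it persists, and $\inf|H|>0$.

Choose $0<\delta<\min_{M_0}F_\e$. In the free boundary case, require also that $\delta<2\kappa(\e_n-\e)\inf|H|^2$. Suppose that $F_\e$ reaches the value $\delta$ for a first time at some point. Up to that time, $F_{\e,e}$ has a local minimum at this point. If the point is interior, then $\cL F_{\e,e}\le0$, contrary to Lemma \ref{lem_interior}. If it lies on the boundary, then $\partial_\mu F_{\e,e}\le0$, contrary to Lemma \ref{lem_boundary}. Hence $F_\e>\delta$ on $[0,T)$. The bound for $h$ is Lemma \ref{lem_algebra}(i).
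\end{proof}

\section{The Integral Estimate}\label{sec_integral}

In this section and the next, we assume the hypotheses of Theorem \ref{thm_criterion}. Proposition \ref{prop_pinching} gives $T<\infty$, $H\ne0$ and $|A|^2\le c|H|^2$ with $c<\frac4{3n}$. Constants may depend on the flow, but not on $t$. Let
\begin{align*}
f=\frac{|\mathring A|^2}{|H|^2}=\frac{|A|^2}{|H|^2}-\frac1n\in[0,1].
\end{align*}

\begin{theorem}[Integral estimate]\label{thm_integral}
There is an integer $p\ge n+2$ such that
\begin{align*}
\sup_{t<T}\int_{M_t}f^p|H|^{n+1}<\infty.
\end{align*}
\end{theorem}

\begin{proof}
For $p\ge n+2$, let $\phi=f^p|H|^{n+1}$ and define
\begin{align*}
I&=\int f^{p-2}|\nabla f|^2|H|^{n+1},&J&=\int f^{p-1}\Bigl(\frac{|\nabla A|^2}{|H|^2}+|A^-|^2\Bigr)|H|^{n+1},\\
K&=\int f^p|H|^{n+3},&E&=\int f^{p-1}|H|^{n+1},
\end{align*}
where the integrals are over $M_t$. Until $p$ is fixed, constants are independent of $p$.

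\smallskip\noindent\emph{The evolution equation.} By \eqref{eq_LH}, \eqref{eq_LA} and \eqref{eq_kato},
\begin{align*}
\cL f\le\frac4{|H|}\ip{\nabla|H|}{\nabla f}-\delta\Bigl(\frac{|\nabla A|^2}{|H|^2}+|A^-|^2\Bigr),\qquad\delta=\min\Bigl\{\frac23,\frac8n-6c\Bigr\}>0.
\end{align*}
By \eqref{eq_Lnu}, $\cL|H|^{n+1}\le(n+1)|H|^{n+3}$. The area element is decreasing, so the product rule and Cauchy--Schwarz give
\begin{align}\label{eq_energy}
\frac d{dt}\int\phi\le-p(p-1)I-\delta pJ+Cp\sqrt{IJ}+(n+1)K+\int_{\partial M_t}\partial_\mu\phi.
\end{align}

\smallskip\noindent\emph{Simons' identity.} The terms of $Z$ in \eqref{eq_simons} that involve $A^-$ are at least quadratic in $A^-$. The remaining terms are
\begin{align*}
|H|\tr h^3-|h|^4=\sum_{i<j}\lambda_i\lambda_j(\lambda_i-\lambda_j)^2\ge n\eta^2|H|^2|\mathring h|^2.
\end{align*}
Since $|\mathring h|^2=f|H|^2-|A^-|^2$, it follows that
\begin{align}\label{eq_Z}
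f|H|^4\le CZ+C|H|^2|A^-|^2.
\end{align}
Consider the vector field
\begin{align*}
X_k=\tfrac12\nabla_k|A|^2-\ip{A_{kj}}{\nabla_jH}=\tfrac12\nabla_k|\mathring A|^2-\ip{\mathring A_{kj}}{\nabla_jH}.
\end{align*}
The first expression and \eqref{eq_simons} give $\dv X=Z+|\nabla A|^2-|\nabla H|^2$. The second gives $|X|\le C\sqrt f\,|H||\nabla A|$. On the boundary, Lemma \ref{lem_identities} gives
\begin{align*}
R\ip X\mu=-n|\mathring A_{\mu\mu}|^2-|\mathring A|^2\le0.
\end{align*}
Thus, for $\psi=f^{p-1}|H|^{n-1}$,
\begin{align*}
\int\psi Z\le\int|\nabla\psi||X|+\int\psi|\nabla H|^2\le C\bigl(p\sqrt{IJ}+J\bigr).
\end{align*}
Multiplying \eqref{eq_Z} by $\psi$ and integrating, we obtain
\begin{align}\label{eq_poincare}
K\le C\bigl(p\sqrt{IJ}+J\bigr).
\end{align}
Now apply \eqref{eq_poincare} to $(n+2)K$, and use $Cp\sqrt{IJ}\le\frac14p^2I+C^2J$ in \eqref{eq_energy}. For a sufficiently large $p$, which we now fix,
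\begin{align}\label{eq_energy2}
\frac d{dt}\int\phi\le-(I+J+K)+\int_{\partial M_t}\partial_\mu\phi.
\end{align}
This completes the proof for closed flows.

\smallskip\noindent\emph{The boundary term.} By \eqref{eq_mutracefree}, $\frac R2\partial_\mu f\le\sqrt f$. Hence $\partial_\mu\phi\le C\chi$, where $\chi=f^{p-1/2}|H|^{n+1}$. The tangential part of $F$ satisfies $|F^\top|\le R$ and $\dv F^\top=n+\ip HF$, and it equals $R\mu$ on $\partial M$. The divergence theorem for $\chi F^\top$ and Cauchy--Schwarz give
\begin{align*}
\int_{\partial M_t}\chi\le\int\Bigl(|\nabla\chi|+|H|\chi+\frac nR\chi\Bigr)\le C\sqrt E\bigl(\sqrt I+\sqrt J+\sqrt K\bigr)+CE.
\end{align*}
So the boundary term in \eqref{eq_energy2} is at most $\frac12(I+J+K)+C_1E$ for some $C_1$.

Where $f|H|^2\ge2C_1$, the integrand of $C_1E$ is at most that of $\frac12K$. Elsewhere it is bounded, since $f^{p-1}|H|^{n+1}\le(f|H|^2)^{(n+1)/2}$. Therefore
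\begin{align*}
\frac d{dt}\int\phi\le C\operatorname{Area}(M_t)\le C\operatorname{Area}(M_0).
\end{align*}
Since $T<\infty$, the theorem follows.
\end{proof}

\section{Closed and Free Boundary Convergence}\label{sec_convergence}

We work at the scale
\begin{align*}
\Lambda(t)=\max_{M\times[0,t]}\max\bigl\{|H|,\,|\nabla A|^{1/2}\bigr\}.
\end{align*}
Including $\nabla A$ here means that no gradient estimate is needed in advance. Since $|A|\le|H|$, Lemma \ref{lem_regularity}(ii) shows that $\Lambda(t)\to\infty$ as $t\to T$. Below, $t$ is sufficiently close to $T$. The letter $\sigma$ denotes a positive exponent which, like $C$, may change between lines and may depend on the order of differentiation.

\subsection{Decay of curvature}

\begin{lemma}[Pointwise estimates]\label{lem_decay}
On $M_t$ we have $|\mathring A|\le C\Lambda^{1-\sigma}$, and $|\nabla^kA|\le C\Lambda^{k+1-\sigma}$ for each $k\ge1$.
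\end{lemma}

\begin{proof}
Rescale the flow parabolically by $\Lambda=\Lambda(t)$, and mark rescaled quantities with a prime. Then $|H'|\le1$, so Theorem \ref{thm_integral} gives
\begin{align*}
\int_{M_t'}|\mathring A'|^{2p}\le\int_{M_t'}f^p|H'|^{n+1}=\Lambda^{-1}\int_{M_t}f^p|H|^{n+1}\le C\Lambda^{-1}.
\end{align*}
Lemma \ref{lem_regularity}(i) covers $M_t'$ by charts of uniform size in which all derivatives of the immersion are bounded. In these charts, apply the Gagliardo--Nirenberg inequality \cite{Nirenberg}
\begin{align*}
\|u\|_{C^k}\le C\|u\|_{L^{2p}}^{\theta}\|u\|_{C^{k+1}}^{1-\theta},\qquad\theta=\Bigl(k+1+\frac n{2p}\Bigr)^{-1},
\end{align*}
to the components of $\mathring A'$. We obtain $|\nabla^k\mathring A'|\le C\Lambda^{-\sigma}$ for each $k\ge0$. By Codazzi, $\nabla H'=\frac n{n-1}\dv\nabla\mathring A'$ in the notation of Lemma \ref{lem_div}. So the same bound holds for $\nabla^kA'$ when $k\ge1$. Now scale back.
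\end{proof}

Regard $H$ as an $\mathbb R^{n+m}$-valued function. The tangential part of $\partial_tH$ is $-\ip H{\nabla_iH}e_i$, and its normal part is given by \eqref{eq_evolution}. By Lemma \ref{lem_decay},
\begin{align}\label{eq_ode}
\partial_tH=\frac1n|H|^2H+O(\Lambda^{3-\sigma}).
\end{align}
Put $r=\sqrt{2n(T-t)}$.

\begin{lemma}[Curvature and diameter]\label{lem_size}
We have $\diam M_t\le Cr$. Both $\Lambda$ and $|H|$ equal $\frac nr(1+O(r^\sigma))$, uniformly on $M_t$.
\end{lemma}

\begin{proof}
Let the maximum defining $\Lambda(t)$ be attained at $(p_0,t')$. Then $\Lambda(t')=\Lambda(t)$, and $t'$ is close to $T$ because $\Lambda\to\infty$. Lemma \ref{lem_decay} gives $|\nabla A|<\Lambda^2$ at time $t'$, so $|H|(p_0,t')=\Lambda(t)$. By \eqref{eq_ode}, $|H|$ is strictly increasing in time at $(p_0,t')$. Hence $t'=t$.

On the intrinsic ball of radius $3\pi n/\Lambda$ about $p_0$ in $M_t$, Lemma \ref{lem_decay} gives
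\begin{align}\label{eq_HLambda}
|H|=\Lambda\bigl(1+O(\Lambda^{-\sigma})\bigr).
\end{align}
By the Gauss equation, the sectional curvatures on this ball are at least $(\Lambda/2n)^2$. The boundary is strictly convex, since $\nabla_u\mu=u/R$. Thus shortest paths are geodesics which meet $\partial M$ at most at their endpoints. By Myers' argument, no point of the ball is farther than $2\pi n/\Lambda$ from $p_0$. As $M$ is connected, the ball is all of $M$. So $\diam M_t\le C/\Lambda$, and \eqref{eq_HLambda} holds everywhere.

Equation \eqref{eq_ode} now gives $\partial_t|H|^{-2}=-\frac2n+O(\Lambda^{-\sigma})$. Integrate from $t$ to $T$, using that $|H|\to\infty$ and that $\Lambda$ is nondecreasing. We obtain $|H|^{-2}=\frac{r^2}{n^2}(1+O(\Lambda^{-\sigma}))$. With \eqref{eq_HLambda}, this proves the lemma.
\end{proof}

\subsection{Convergence to a sphere or hemisphere}

\begin{proof}[Proof of Theorem \ref{thm_criterion}]
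We use the identities $\dot r=-n/r$ and $\int_t^Tr^{\sigma-2}=r^\sigma/(n\sigma)$.

\smallskip\noindent\emph{Uniform convergence.} By Lemma \ref{lem_size}, the speed is integrable in time and the diameter tends to zero. So $F$ converges uniformly to a point $q$. By \eqref{eq_ode} and Lemma \ref{lem_size},
\begin{align*}
\partial_t(rH)=r\Bigl(\partial_tH-\frac n{r^2}H\Bigr)=O(r^{\sigma-2}).
\end{align*}
Hence $rH=-nF_\infty+O(r^\sigma)$ for a continuous map $F_\infty\colon M\to\mathbb R^{n+m}$ with $|F_\infty|=1$. Integrating once more,
\begin{align*}
F-q=-\int_t^TH=rF_\infty+O(r^{1+\sigma}).
\end{align*}
Thus $\widetilde F\to F_\infty$ uniformly, and the mean curvature $rH$ of $\widetilde F$ tends to $-nF_\infty$.

\smallskip\noindent\emph{Smooth convergence.} The metric $\widetilde g=r^{-2}g$ of $\widetilde F$ satisfies
\begin{align*}
\partial_t\widetilde g=-\frac2{r^2}\Bigl(\ip HA-\frac n{r^2}g\Bigr).
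\end{align*}
Lemmas \ref{lem_decay} and \ref{lem_size} give $|\nabla^k\partial_t\widetilde g|_{\widetilde g}\le Cr^{\sigma-2}$ for every $k\ge0$. They also show that the second fundamental form of $\widetilde F$ and all its derivatives are bounded, and that its trace free part tends to zero. By Lemma \ref{lem_metrics}, $\widetilde F\to F_\infty$ in $C^\infty$ and $F_\infty$ is an immersion. It is totally umbilic with mean curvature $-nF_\infty$, so
\begin{align*}
\nabla_i\nabla_jF_\infty=-(g_\infty)_{ij}F_\infty.
\end{align*}

\smallskip\noindent\emph{The limit.} The last equation shows that the span of $F_\infty$ and $dF_\infty(TM)$ is closed under differentiation. It is therefore a fixed $(n+1)$-dimensional subspace $V$, and $F_\infty$ is a local isometry into the unit sphere of $V$. If $M$ is closed, then $F_\infty$ is a covering map and hence a diffeomorphism.

In the free boundary case $|q+r\widetilde F|\le R$, with equality on $\partial M$. Letting $r\to0$ gives $|q|=R$ and then $\ip{F_\infty}q\le0$, with equality on $\partial M$. The conormals $\mu=F/R$ converge to $q/R$, so $q\in V$. On the interior of $M$ the map $F_\infty$ is open, so $\ip{F_\infty}q<0$ there. Thus $F_\infty$ is a local diffeomorphism from $M$ to the closed hemisphere as manifolds with boundary. It is again a covering map, and hence a diffeomorphism.
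\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_closed} and \ref{thm_fb}]
Theorem \ref{thm_preservation} shows that $F_\e>0$ is preserved and supplies the hypotheses of Theorem \ref{thm_criterion}.
\end{proof}

\appendix
\section{Regularity and continuation}\label{app}

Nothing in this appendix uses curvature pinching. The first lemma is the standard argument for convergence of evolving metrics; see \cite[Sections 14 and 17]{Hamilton}.

\begin{lemma}[Convergence of immersions]\label{lem_metrics}
Let $G(\cdot,t)$, $t_0\le t<T<\infty$, be a smooth family of immersions of a compact manifold, possibly with boundary, which converges uniformly as $t\to T$. Suppose that, for each $k\ge0$, the induced geometry satisfies
\begin{align*}
\int_{t_0}^T\sup_M|\nabla^k\partial_tg|\,dt<\infty,\qquad\sup_{M\times[t_0,T)}|\nabla^kA|<\infty.
\end{align*}
Then $G(\cdot,t)$ converges in $C^\infty$ to an immersion.
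\end{lemma}

\begin{proof}
The integral bound with $k=0$ makes the metrics uniformly equivalent. In fixed coordinates, the time derivative of the Christoffel symbols is linear in $\nabla\partial_tg$. Induction and Gr\"onwall's inequality at each point then bound all spatial derivatives of these symbols. Since $\nabla^2G=A$, the maps $G$ are bounded in every $C^k$. The conclusion follows from Arzel\`a--Ascoli.
\end{proof}

\begin{lemma}[Higher derivatives and continuation]\label{lem_regularity}
Let $F$ be a smooth MCF of a compact manifold, either closed or with spherical free boundary.
\begin{enumerate}[(i)]
\item Suppose that $|A|\le1$ and $|\nabla A|\le1$ on $M\times[t_0-1,t_0]$, and that $R\ge1$. Then $M$ is covered by charts on balls or half balls of radius bounded below, in which $g(t_0)$ is uniformly equivalent to the Euclidean metric and each derivative of $F(\cdot,t_0)$ is bounded. The bounds depend only on $n$, $m$ and the order of the derivative.
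\item If the maximal time $T$ is finite, then $|A|+|\nabla A|$ is unbounded on $M\times[0,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The hypotheses bound $\partial_tF$, $\nabla dF$ and $\partial_tdF$. So positions and tangent planes are uniformly Lipschitz in space and time.

Let $p_0\in\partial M$. Compose $F$ with inversion in the sphere of radius $2R$ centred at $-F(p_0,t_0)$. This map fixes $F(p_0,t_0)$, preserves angles and carries $B_R$ to a half space. Its derivatives on the unit ball about $F(p_0,t_0)$ are bounded independently of $R\ge1$. By orthogonality we may choose coordinates in which the half space is $\{z_n>0\}$ and the tangent plane at $(p_0,t_0)$ is the $(z_1,\dots,z_n)$-plane.

On a spacetime neighbourhood of uniform size, projection to this plane is nearly isometric on tangent spaces. It sends the boundary into $\{z_n=0\}$ and the interior into $\{z_n>0\}$. Lifting line segments, as in the usual graph lemma \cite[Section 2]{Breuning}, represents the flow near $p_0$ as the graph of an $\mathbb R^m$-valued function $u$ over a backward parabolic half cylinder of uniform size. Both $u$ and $Du$ are bounded and uniformly Lipschitz in space and time. The flow equation and the orthogonality condition become
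\begin{align*}
\partial_tu^\alpha=g^{ij}(z,u,Du)\,\partial_i\partial_ju^\alpha+B^\alpha(z,u,Du),\qquad\partial_nu^\alpha=0\ \text{ on }\{z_n=0\},
\end{align*}
where $g^{ij}$ and $B^\alpha$ are smooth functions with uniform bounds.

Each component thus solves a scalar, uniformly parabolic Neumann problem. For noninteger $l>0$, the local Schauder estimate \cite[Chapter IV, Theorem 10.1]{LSU} bounds the parabolic $C^{l+2}$ norm of such a solution on a smaller cylinder. The bound depends on its supremum and on the parabolic $C^l$ norms of the coefficients and the right hand side. Starting from $l=\frac12$ and iterating, we bound all derivatives of $u$. These charts cover a collar of $\partial M$ of uniform width. At all other points, use the same argument on full cylinders, without the inversion.

(ii) Suppose that $|A|+|\nabla A|$ is bounded. After a fixed rescaling, (i) bounds every $\nabla^kA$ near time $T$. By Lemma \ref{lem_metrics} and the flow equation, $F$ extends smoothly to $M\times[0,T]$, and $F_T=F(\cdot,T)$ is an immersion. In the closed case, short time existence now contradicts maximality.

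In the free boundary case, identify $\overline B_R$ conformally with a hemisphere of the unit sphere in $\mathbb R^{n+m+1}$. Write nearby immersions as $(F_T+u)/|F_T+u|$, where $u$ is a small section of the normal bundle of $F_T$ in that sphere. The conormal of $F_T$ is the constant normal to the equator. Hence these immersions have their boundary on the equator, and meet it orthogonally exactly when $\nabla^\perp_\mu u=0$. Up to tangential motion, the flow is a system
\begin{align*}
\partial_tu=g^{ij}(\cdot,u,\nabla u)\nabla_i\nabla_ju+B(\cdot,u,\nabla u),\qquad\nabla_\mu^\perp u=0\ \text{ on }\partial M,
\end{align*}
with positive definite $g^{ij}$. Such a system has a smooth solution for a short time whenever the initial data are smooth and satisfy the compatibility conditions of all orders. This is the classical consequence of the linear theory in \cite{Solonnikov} and a contraction argument.

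Our flow solves the system smoothly on an interval ending at $T$. So the compatibility conditions hold at $T$, and the solution continues smoothly past $T$. On $\partial M$ its velocity is orthogonal to $\mu$, so the tangential motion can be removed by diffeomorphisms of $M$. This contradicts maximality.
\end{proof}

\end{document}
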